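# SATURATION AND INNER MODELS WITH THE SAME $\aleph_2$

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that if the nonstationary ideal on $\omega_1$ is saturated, then it is saturated in every inner model which computes $\omega_2$ correctly. So no forcing that preserves $\omega_1$ and $\omega_2$ can make it saturated. We also show that under $\psi_{AC}$ such an inner model contains every subset of $\omega_1$. This was known under Martin's Maximum.

---

Foreman, Magidor and Shelah [F-M-S] forced the saturation of the nonstationary ideal on $\omega_1$ from a supercompact cardinal, and Shelah [S] did so from a Woodin cardinal. Both constructions collapse $\omega_2$. We consider whether this is necessary. Can one start from a model of ZFC in which the ideal is not saturated, perhaps with very strong ideals on $\omega_1$ and $\omega_2$, and make it saturated while keeping these two cardinals? The answer is no, even for class forcing and for arbitrary outer models.

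The closest earlier results concern forcing axioms. Let $N$ be an inner model with $\omega_2^N=\omega_2$. Veličković [V] proved that Martin's Maximum implies $\mathcal P(\omega_1)\subseteq N$. Caicedo and Veličković [C-V] obtained the same conclusion when BPFA holds both in $V$ and in $N$, and Friedman [F] showed that the assumption on $N$ cannot simply be dropped. We weaken Martin's Maximum to its consequence $\psi_{AC}$. In the theorem of [C-V] we replace the assumption on $N$ by bounding by canonical functions in $V$.

The main tool is the argument by which Cummings and Shelah [C-S] compared domination on a club with eventual domination. Applied to canonical functions, it gives a base for the club filter inside every such $N$. As far as we know these applications are new, although we know of no printed statement of the question above. We do not decide whether saturation is consistent with GCH, which is Problem 2 of Gitik and Shelah [G-S].

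Section 1 determines exactly when bounding passes between two models with the same $\omega_2$. Section 2 contains the applications. Generic iterations are used only in Theorem 2.7.

**Notation.** $NS$ is the nonstationary ideal on $\omega_1$, and a club is a closed unbounded subset of $\omega_1$. $NS$ is *saturated* if there is no family of $\aleph_2$ stationary sets whose pairwise intersections are nonstationary. For a club $C$ let $\operatorname{next}_C(\alpha)=\min(C\setminus(\alpha+1))$. Inner models satisfy ZFC. Symbols without a superscript refer to $V$.

If $\omega_2^N=\omega_2$, then $\omega_1^N=\omega_1$, because $\omega_1$ is an uncountable cardinal of $N$ below $\omega_2^N$.

## 1. Canonical Functions and Clubs of Inner Models

The material in 1.1–1.4 is known; see [L-S] and [A-W]. We include the proofs.

**Definition 1.1.** A *collapsing sequence* is a sequence $\vec e=\langle e_\gamma\mid\omega_1\le\gamma<\omega_2\rangle$ in which each $e_\gamma$ is a bijection from $\omega_1$ onto $\gamma$. Its *canonical functions* are
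$$h_\gamma(\alpha)=\operatorname{otp}(e_\gamma[\alpha])\qquad(\alpha<\omega_1).$$

Every inner model with the same $\omega_2$ as $V$ contains a collapsing sequence.

**Fact 1.2.**

(a) *Each $h_\gamma$ is nondecreasing.*

(b) *If $\omega_1\le\beta<\gamma<\omega_2$, then $h_\beta<h_\gamma$ on a club.*

(c) *Another choice of $e_\gamma$ changes $h_\gamma$ only on a nonstationary set. In particular $h_{\omega_1}$ is the identity on a club.*

**Proof.** (a) is clear. For club many $\alpha$ we have $\beta\in e_\gamma[\alpha]$ and $e_\gamma[\alpha]\cap\beta=e_\beta[\alpha]$, which gives (b). If $e$ and $e'$ are bijections from $\omega_1$ onto the same set, then $e[\alpha]=e'[\alpha]$ for club many $\alpha$. This gives (c). $\square$

**Definition 1.3.**

(1) *Bounding* states that for every $u:\omega_1\to\omega_1$ there is $\gamma\in[\omega_1,\omega_2)$ with $u<h_\gamma$ on a club.

(2) Woodin's principle $\psi_{AC}$ [W] states that for all stationary, costationary $S,T\subseteq\omega_1$ there are $\gamma\in[\omega_1,\omega_2)$ and a club $C$ such that
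$$S\cap C=\{\alpha\in C\mid h_\gamma(\alpha)\in T\}.$$

By Fact 1.2(c), neither statement depends on $\vec e$.

**Fact 1.4.** *Bounding holds if*

(a) *$NS$ is saturated, or*

(b) *$\psi_{AC}$ holds.*

**Proof.** (a) Suppose $u$ is a counterexample. Then $T_\gamma=\{\alpha\mid h_\gamma(\alpha)\le u(\alpha)\}$ is stationary for every $\gamma$. Fix injections $c_\alpha:u(\alpha)+1\to\omega$. For each $\gamma$ choose $n_\gamma<\omega$ so that
$$T'_\gamma=\{\alpha\in T_\gamma\mid c_\alpha(h_\gamma(\alpha))=n_\gamma\}$$
is stationary. If $\beta<\gamma$ and $n_\beta=n_\gamma$, then $h_\beta=h_\gamma$ on $T'_\beta\cap T'_\gamma$. So this intersection is nonstationary by Fact 1.2(b). Some value of $n_\gamma$ occurs $\aleph_2$ times, contradicting saturation.

(b) Given $u$, let $D$ be the club of nonzero limit ordinals $\delta$ with $u[\delta]\subseteq\delta$. Fix a stationary, costationary $S$. Choose a stationary $T\subseteq S\cap D$ such that $S\setminus T$ is stationary. Apply $\psi_{AC}$ to $(S,T)$ and to $(\omega_1\setminus S,T)$, obtaining $\gamma_0$ and $\gamma_1$.

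Modulo $NS$, the set $T$ differs from $S$ and from $\omega_1\setminus S$. Hence $\gamma_0,\gamma_1>\omega_1$. So for club many $\alpha$, both $h_{\gamma_0}(\alpha)$ and $h_{\gamma_1}(\alpha)$ exceed $\alpha$, and one of them lies in $D$. That one exceeds $u(\alpha)$. Any $\gamma$ above $\gamma_0$ and $\gamma_1$ is as required. $\square$

Bounding compares a function of $V$ with a function of an inner model, but only on a club of $V$. We now remove this club. For $\omega_1\le\gamma<\omega_2$ and $\alpha<\omega_1$ set
$$H_\gamma(\alpha)=\sup\{h_\xi(\alpha)\mid\xi\in e_\gamma[\alpha]\setminus\omega_1\}.$$
This is a countable ordinal, and $H_\gamma$ belongs to every inner model containing $\vec e$. The recursion in the next proof is the one from [C-S].

**Lemma 1.5.** *Assume Bounding. For every $u:\omega_1\to\omega_1$ there is $\gamma$ such that $u(\alpha)<H_\gamma(\alpha)$ for all sufficiently large $\alpha<\omega_1$.*

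**Proof.** Increasing $u$, we may assume that it is nondecreasing. We define clubs $C_n$ and ordinals $\gamma_n$ by induction on $n<\omega$. Let $C_0=\omega_1$. Given $C_n$, apply Bounding to $u\circ\operatorname{next}_{C_n}$. This gives $\gamma_n$ and a club $C_{n+1}\subseteq C_n$ such that
$$u(\operatorname{next}_{C_n}(\beta))<h_{\gamma_n}(\beta)\qquad\text{for all }\beta\in C_{n+1}.\tag{$*$}$$
Let $C=\bigcap_{n<\omega}C_n$.

**Claim.** *For every $\alpha\ge\min C$ there is $n$ with $u(\alpha)<h_{\gamma_n}(\alpha)$.*

Let $\beta=\max(C\cap(\alpha+1))$ and $\beta_n=\operatorname{next}_{C_n}(\beta)$. The sequence $\langle\beta_n\mid n<\omega\rangle$ is nondecreasing, and $\beta_n\in C_m$ whenever $n\ge m$. So its supremum belongs to $C$. This supremum is above $\beta$, hence above $\alpha$. Pick $n$ with $\beta_n>\alpha$. Since $\beta\in C_{n+1}$ and $\beta\le\alpha$, we get from $(*)$ and Fact 1.2(a)
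$$u(\alpha)\le u(\beta_n)<h_{\gamma_n}(\beta)\le h_{\gamma_n}(\alpha).$$
This proves the claim.

Choose $\gamma<\omega_2$ above all the $\gamma_n$. For all large $\alpha$ the set $e_\gamma[\alpha]$ contains every $\gamma_n$, and then $u(\alpha)<H_\gamma(\alpha)$ by the claim. $\square$

**Proposition 1.6.** *Let $N$ be an inner model with $\omega_2^N=\omega_2$. The following are equivalent:*

(a) *Bounding holds in $V$;*

(b) *Bounding holds in $N$, and every $u:\omega_1\to\omega_1$ is everywhere below some $v:\omega_1\to\omega_1$ in $N$;*

(c) *Bounding holds in $N$, and every club contains a club which belongs to $N$.*

*If these conditions hold, then $NS^N=NS\cap N$.*

**Proof.** Fix a collapsing sequence $\vec e\in N$. Being a club is absolute between $N$ and $V$, since they have the same $\omega_1$.

First we check that the second halves of (b) and (c) are equivalent. Let $C$ be a club and let $v\in N$ be everywhere above $\operatorname{next}_C$. The nonzero limit ordinals closed under $v$ form a club in $N$, and each of them is a limit point of $C$. Conversely, given $u$, let $D\in N$ be a club consisting of ordinals closed under $u$. Then $u<\operatorname{next}_D$ everywhere.

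(a) $\Rightarrow$ (b). Given $u$, use Lemma 1.5 to find $\gamma$ and $\alpha_0$ with $u<H_\gamma$ on $[\alpha_0,\omega_1)$. Choose $\eta<\omega_1$ above $u[\alpha_0]$. The function $\alpha\mapsto\max(\eta,H_\gamma(\alpha))$ is in $N$ and is everywhere above $u$. So the second half of (b) holds, and hence so does that of (c).

Now let $u\in N$. By (a), $u<h_\gamma$ on a club for some $\gamma$. This club contains a club from $N$. Thus Bounding holds in $N$.

(b) $\Rightarrow$ (a). Given $u$, take $v\in N$ above it and apply Bounding in $N$ to $v$.

Finally, assume (c). If $S\in N$ is disjoint from a club, then it is disjoint from a club in $N$. So $NS\cap N\subseteq NS^N$. The other inclusion is clear. $\square$

**Remark 1.7.** The inner model need not contain any of the clubs $C_n$ of Lemma 1.5, nor the sequence $\langle\gamma_n\mid n<\omega\rangle$. It only has to cover the range of this sequence by a countable set, and $e_\gamma[\alpha]$ does this.

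## 2. Saturation and Subsets of $\omega_1$

**Theorem 2.1.** *Suppose that $NS$ is saturated and that $N$ is an inner model with $\omega_2^N=\omega_2$. Then*

(1) *every club contains a club from $N$, and $NS^N=NS\cap N$;*

(2) *$N\models$ "$NS$ is saturated";*

(3) *every maximal antichain of stationary sets in $N$ is a maximal antichain of stationary sets in $V$.*

**Proof.** (1) follows from Fact 1.4(a) and Proposition 1.6.

(2) Suppose that in $N$ the sequence $\langle S_i\mid i<\omega_2^N\rangle$ consists of stationary sets with nonstationary pairwise intersections. By (1) the same is true in $V$. Since $\omega_2^N=\omega_2$, this contradicts saturation.

(3) By (2), the antichain has an enumeration $\langle S_i\mid i<\omega_1\rangle$ in $N$, possibly with repetitions. By maximality in $N$, the diagonal union $\{\alpha\mid(\exists i<\alpha)\ \alpha\in S_i\}$ contains a club. So by Fodor's lemma, every stationary set of $V$ meets some $S_i$ in a stationary set. By (1), the family is still an antichain of stationary sets in $V$. $\square$

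**Corollary 2.2.** *Let $V\subseteq W$ be transitive models of ZFC with the same ordinals and the same $\omega_2$. Then $NS$ is not saturated in $W$ if one of the following holds:*

(a) *$NS$ is not saturated in $V$;*

(b) *some stationary set of $V$ is nonstationary in $W$;*

(c) *some function from $\omega_1$ to $\omega_1$ in $W$ is not bounded by a function in $V$.*

**Proof.** Apply Theorem 2.1 and Proposition 1.6 in $W$, with $V$ as the inner model. Their proofs do not require the inner model to be definable. $\square$

Case (a) answers the question from the introduction. Case (c) shows that the usual ways of destroying saturation cannot be undone without changing $\omega_2$. For example, Baumgartner's forcing for adding a club with finite conditions has size $\aleph_1$ and preserves all cardinals. Its generic club contains no club of the ground model. So after it, $NS$ is not saturated in any further extension with the same $\omega_2$.

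It does not help to collapse a successor cardinal to $\omega_2$ by a long iteration.

**Corollary 2.3.** *Suppose that $NS$ is saturated and that $\omega_2$ is a successor cardinal in an inner model $N$. Then there is $A\subseteq\omega_1$ such that $NS$ is saturated in every inner model which includes $N$ and contains $A$.*

**Proof.** Let $\omega_2=(\nu^+)^N$. Let $A$ code a wellordering of $\omega_1$ of type $\nu$, together with surjections from $\omega$ onto all nonzero countable ordinals. Any inner model which includes $N$ and contains $A$ computes $\omega_1$ and $\omega_2$ correctly. Now apply Theorem 2.1. $\square$

Thus, consider an iteration in which every subset of the final $\omega_1$ appears at a bounded stage, and after which $NS$ is saturated. Either $NS$ is already saturated at all sufficiently late stages, or the final $\omega_2$ is weakly inaccessible in the ground model.

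Saturation alone does not put all reals into $N$, since adding a Cohen real preserves saturation. For this we need a coding principle as well. We use $\psi_{AC}$ and the following result of Moore [M].

Fix a ladder system $\langle c_\alpha\mid\alpha<\omega_1\text{ a nonzero limit}\rangle$, where $c_\alpha$ is cofinal in $\alpha$ and has order type $\omega$. Let $x\subseteq y$ be countable sets of ordinals such that $\sup x<\sup y$ and $y$ has limit order type. Set
$$w(x,y)=|\sup(x)\cap\pi^{-1}[c_{\operatorname{otp}(y)}]|,$$
where $\pi$ is the transitive collapse of $y$.

**Fact 2.4** (Moore's principle $\upsilon_{AC}$). *Assume BPFA. For every ladder system and every $S\subseteq\omega_1$ there are $\gamma\in[\omega_1,\omega_2)$ and an increasing continuous sequence $\langle x_\xi\mid\xi<\omega_1\rangle$ of countable sets with union $\gamma$ such that the following holds. For every nonzero limit $\nu<\omega_1$ and all sufficiently large $\xi<\nu$,*
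$$x_\nu\cap\omega_1\in S\iff w(x_\xi\cap\omega_1,x_\nu\cap\omega_1)<w(x_\xi,x_\nu).$$

**Theorem 2.5.** *Let $N$ be an inner model with $\omega_2^N=\omega_2$. Then $\mathcal P(\omega_1)\subseteq N$, provided that $V$ satisfies*

(1) *$\psi_{AC}$, or*

(2) *BPFA and Bounding.*

**Proof.** Bounding holds in both cases, by Fact 1.4(b) in the first. So by Proposition 1.6, every club contains a club from $N$, and $NS^N=NS\cap N$. Fix a collapsing sequence and a ladder system, both in $N$.

**Claim.** *For every stationary, costationary $S$ there is a club $C$ with $S\cap C\in N$.*

In case (1), fix $T\in N$ which is stationary and costationary in $N$, and hence in $V$. Apply $\psi_{AC}$ to $(S,T)$ and shrink the resulting club to a club $C\in N$. Then
$$S\cap C=\{\alpha\in C\mid h_\gamma(\alpha)\in T\}\in N.$$

In case (2), take $\gamma$ and $\langle x_\xi\mid\xi<\omega_1\rangle$ from Fact 2.4. For club many $\xi$ we have $x_\xi=e_\gamma[\xi]$ and $x_\xi\cap\omega_1=\xi$. Choose a club $D\in N$ of such $\xi$, and let $C$ be the set of its limit points. For $\nu\in C$, we have $\nu\in S$ iff
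$$w(\xi,\nu)<w(e_\gamma[\xi],e_\gamma[\nu])$$
for all sufficiently large $\xi\in D\cap\nu$. This defines $S\cap C$ in $N$, and the claim is proved.

Now choose in $N$ a partition $\langle S_i\mid i<\omega_1\rangle$ of $\omega_1$ into stationary sets. They remain stationary in $V$. Let $A$ be a nonempty proper subset of $\omega_1$, and apply the claim to $S=\bigcup_{i\in A}S_i$. Then
$$A=\{i<\omega_1\mid S_i\cap(S\cap C)\ne\emptyset\}\in N.\qquad\square$$

Woodin [W] derived $\psi_{AC}$ from his axiom $(*)$, and also from BMM together with a measurable cardinal. Claverie and Schindler [Cl-Sc] derived it from BMM together with a precipitous ideal on $\omega_1$. Combining these results with Fact 1.4(a) and Theorem 2.5 gives the following.

**Corollary 2.6.** *Every inner model with the correct $\omega_2$ contains $\mathcal P(\omega_1)$, if one of the following holds:*

(a) *Woodin's axiom $(*)$;*

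(b) *BMM holds and there is a measurable cardinal or a precipitous ideal on $\omega_1$;*

(c) *BPFA holds and $NS$ is saturated.*

We return to saturation without a coding principle. Woodin proved that saturation and a measurable cardinal together refute CH. Theorem 2.1 carries this to inner models, which need not have a measurable cardinal.

Call a countable transitive model *iterable* if all its countable iterations by generic ultrapowers with its nonstationary ideal are well founded. This is a $\Pi^1_2$ property of a code for the model. We use two results from [W, Section 3.1].

(i) If $NS$ is saturated in an inner model $Q$ and $H(\omega_2)^Q$ is countable, then $H(\omega_2)^Q$ is iterable.

(ii) If $NS$ is saturated and some countable $X\prec H(\omega_2)$ has an iterable transitive collapse, then $\boldsymbol\delta^1_2=\omega_2$ and CH fails.

**Theorem 2.7.** *Suppose that $NS$ is saturated and that every subset of $\omega_2$ has a sharp. Then CH fails in every inner model $N$ with $\omega_2^N=\omega_2$.*

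**Proof.** Let $\vec e\in N$ be a collapsing sequence, and let $E\in N$ be a subset of $\omega_2$ coding it. Set $P=L[E]$. Then $\omega_2^P=\omega_2$, so $NS$ is saturated in $P$ by Theorem 2.1. Let $H=H(\omega_2)^P=L_{\omega_2}[E]$, and fix a bijection $b:\omega_2\to H$ in $P$.

Let $\theta$ be a large regular cardinal. Choose $Y\prec H(\theta)$ of size $\aleph_1$ with $\omega_1\subseteq Y$ and $E,b\in Y$. Then $\gamma=Y\cap\omega_2$ is an ordinal. The sets $e_\gamma[\alpha]$ form a club in $[\gamma]^{\le\aleph_0}$. So there is a countable $X\prec Y$ with $E,b\in X$ and $X\cap\omega_2=e_\gamma[\alpha]$ for some $\alpha<\omega_1$. Hence
$$X\cap H=b\big[e_\gamma[\alpha]\big]$$
belongs to $P$ and is countable there. It is an elementary substructure of $H$.

Let $\pi$ be the transitive collapse of $X$ and let $\bar E=\pi(E)$. Since $E^\#\in X$, condensation for sharps gives $\pi(E^\#)=\bar E^\#$. So $L[\bar E]$ satisfies the same statements about $\bar E$ and $\pi(\omega_2)$ as $L[E]$ does about $E$ and $\omega_2$. In particular $NS$ is saturated in $L[\bar E]$, and
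$$H(\omega_2)^{L[\bar E]}=L_{\pi(\omega_2)}[\bar E]=\pi(H).$$
This set is the transitive collapse of $X\cap H$. It is iterable by (i), and by Shoenfield absoluteness it is iterable in $P$. By (ii), applied in $P$, the model $P$ has at least $\aleph_2$ reals. Since $P\subseteq N$ and $\omega_2^N=\omega_2$, CH fails in $N$. $\square$

**Remarks.**

(1) We do not know whether the sharps can be omitted from Theorem 2.7. By Theorem 2.1, they can be omitted if and only if ZFC proves that the saturation of $NS$ refutes CH.

(2) The proof of Lemma 1.5 applies Bounding at $\max(C\cap(\alpha+1))$, and nothing puts this point into a prescribed stationary set. So the argument does not apply to a saturated restriction $NS\restriction S$ with $S$ costationary.

## References

[A-W] D. Asperó and P. Welch, Bounded Martin's Maximum, weak Erdős cardinals, and $\psi_{AC}$, J. Symbolic Logic 67 (2002), 1141–1152.

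[C-V] A. Caicedo and B. Veličković, The bounded proper forcing axiom and well orderings of the reals, Math. Res. Lett. 13 (2006), 393–408.

[Cl-Sc] B. Claverie and R. Schindler, Increasing $u_2$ by a stationary set preserving forcing, J. Symbolic Logic 74 (2009), 187–200.

[C-S] J. Cummings and S. Shelah, Cardinal invariants above the continuum, Ann. Pure Appl. Logic 75 (1995), 251–268.

[F-M-S] M. Foreman, M. Magidor and S. Shelah, Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I, Ann. of Math. 127 (1988), 1–47.

[F] S.-D. Friedman, BPFA and inner models, Ann. Japan Assoc. Philos. Sci. 19 (2011).

[G-S] M. Gitik and S. Shelah, Less nonstationary ideals, arXiv:math/9503203.

[L-S] P. Larson and S. Shelah, Bounding by canonical functions, with CH, J. Math. Logic 3 (2003), 193–215.

[M] J. T. Moore, Set mapping reflection, J. Math. Logic 5 (2005), 87–97.

[S] S. Shelah, Proper and Improper Forcing, second edition, Springer, 1998.

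[V] B. Veličković, Forcing axioms and stationary sets, Adv. Math. 94 (1992), 256–284.

[W] W. H. Woodin, The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal, second edition, de Gruyter, 2010.
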